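# Short proofs of Guzmán's theorem on weakly universal functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guzmán proved that $(1,\omega_1)$-weakly universal functions exist in the iterated Sacks model, but not in the Cohen model or the side-by-side Sacks model. We give short proofs of all three statements. One argument about supports gives both negative results, and also covers the random model. For the positive result we define the function by an explicit formula and verify it by a density argument on a single perfect tree.

## 1. Introduction

A function $U:[\omega_1]^2\to\omega$ is *$(1,\omega_1)$-weakly universal*, or simply *weakly universal*, if for every $F:[\omega_1]^2\to\omega$ there are an injection $h:\omega_1\to\omega_1$ and a function $e:\omega\to\omega$ such that
$$F(\alpha,\beta)=e\big(U(h(\alpha),h(\beta))\big)\qquad\text{for all }\alpha<\beta<\omega_1. \tag{1}$$

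Such functions exist under CH. By a result of Inamdar, they also exist under Martin's axiom for Knaster forcings (see [SS]). Shelah and Steprāns asked whether they exist in ZFC. Guzmán [G] answered this by proving the following theorem, apart from the case of random reals. He stated it for $\kappa=\omega_2$ and ground models of GCH.

**Theorem.** *Let $V$ be a model of ZFC, and let $\kappa\ge\omega_2$ be a cardinal of $V$.*

**(A)** *There is no weakly universal function after adding $\kappa$ Cohen reals or $\kappa$ random reals to $V$. If $V\models\mathrm{CH}$, there is none after adding $\kappa$ Sacks reals side by side.*

**(B)** *If $V\models\mathrm{CH}$, there is a weakly universal function after the countable support iteration of Sacks forcing of length $\omega_2$.*

### Previous proofs

The only earlier proof I know is the one in [G]. It consists of three separate arguments.

- For the Cohen model, it uses a $\Delta$-system and an amalgamation of conditions over an elementary submodel.
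- For the side-by-side model, it uses Baumgartner's theorem on $\clubsuit$ to find an infinite ground-model piece of $h$. It also codes reals so that they can be recovered from any infinite piece of the code.
- For the iterated model, it uses determined conditions, canonical representations, and a strengthening of Miller's fusion lemma [M, Lemma 6]. It builds $U$ from a list of the isomorphism types of countable elementary submodels, and builds $h$ by transfinite recursion.

### What is new

The proofs below use none of these tools. They quote only textbook facts about the forcings: properness, the $\aleph_2$-chain condition, factorization, and the Sacks property.

For (A), we observe that no infinite piece of $h$ needs to lie in the ground model. It is enough that $h{\restriction}\omega$ depends on countably many coordinates. This treats the three forcings at once. The random case answers part of a question in [G].

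For (B), we define $U$ so that the reals to be coded depend only on $F$, and not on earlier values of $h$. This removes the recursion. It also means that the Sacks real added at stage $\eta$ only has to code reals that are already present at that stage. We can therefore work with one perfect tree, and never handle a condition of the iteration.

### Ideas taken from earlier work

Writing fresh generic reals into $F$ and recovering one of them in too small a model is the plan of Guzmán's side-by-side proof. It is close to Shelah's argument that Cohen reals destroy universal graphs (see [S1]). Using finite functions as colours, with $e$ evaluating them at a Sacks real, is Guzmán's idea.

For stages of the Sacks iteration, the conclusion of Lemma 2 below also follows from the coding results of [G] and of Hart and van der Steeg [HS]. Reserving disjoint sets of nodes for different possibilities is a step in the fusion argument of [HS]. We prove the lemma directly.

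## 2. Proof of (A)

Let $P$ be one of the following forcings:

- the finite support product of $\kappa$ copies of Cohen forcing;
- the measure algebra on $(2^\omega)^\kappa$;
- assuming CH, the countable support product of $\kappa$ copies of Sacks forcing.

Each condition depends on a countable set of coordinates, its *support*. Let $G$ be $P$-generic over $V$, with generic reals $r_\xi\in2^\omega$ for $\xi<\kappa$. For $I\subseteq\kappa$ in $V$, let $G_I$ be the set of conditions in $G$ whose support is contained in $I$.

We use two standard facts. See [K] for Cohen and random forcing, and [B] for the Sacks product.

**(P1)** $P$ is proper and $\aleph_2$-c.c. Hence $\omega_1$ is preserved, and for $\lambda\in\{\aleph_0,\aleph_1\}$, every subset of $P$ of size at most $\lambda$ in $V[G]$ is contained in one that belongs to $V$ and has size at most $\lambda$ there.

**(P2)** If $\xi\notin I$, then $r_\xi\notin V[G_I]$. This follows from the product lemma, or from Fubini's theorem in the case of the measure algebra.

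The following consequence of (P1) is also standard.

**Lemma 1.** *Let $\lambda\in\{\omega,\omega_1\}$, and let $f:\lambda\to\omega_1$ be in $V[G]$. Then $f\in V[G_I]$ for some $I\subseteq\kappa$ in $V$ with $|I|^V\le\lambda$.*

*Proof.* Fix a name $\dot f$ for $f$. For each $i<\lambda$, choose $p_i\in G$ deciding $\dot f(i)$. Cover $\{p_i:i<\lambda\}$ by a ground-model set of conditions as in (P1), and let $I$ be the union of their supports. Then $f(i)=\gamma$ if and only if some $p\in G_I$ forces $\dot f(i)=\gamma$. So $f\in V[G_I]$. ∎

**Proof of (A).** Let $U:[\omega_1]^2\to\omega$ be in $V[G]$. By Lemma 1, $U\in V[G_I]$ for some $I$ with $|I|^V\le\aleph_1$. Choose distinct $\xi_\alpha\in\kappa\setminus I$ for $\omega\le\alpha<\omega_1$. Define
$$F(n,\alpha)=r_{\xi_\alpha}(n)\qquad(n<\omega\le\alpha<\omega_1),$$
and let $F$ be $0$ on all other pairs.

Suppose that $h$ and $e$ satisfy (1). By Lemma 1, there is a countable $J\in V$ such that $e$ and $h{\restriction}\omega$ belong to $V[G_J]$. Choose $\alpha$ with $\xi_\alpha\notin J$, and put $\gamma=h(\alpha)$. Then
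$$r_{\xi_\alpha}(n)=e\big(U(h(n),\gamma)\big)\qquad\text{for all }n<\omega.$$
The right side uses only $e$, $U$, $h{\restriction}\omega$ and the ordinal $\gamma$, all of which lie in $V[G_{I\cup J}]$. So $r_{\xi_\alpha}\in V[G_{I\cup J}]$, contradicting (P2). ∎

## 3. Proof of (B)

Sacks forcing consists of the perfect subtrees of $\{0,1\}^{<\omega}$, ordered by inclusion. For such a tree $p$, let $p(k)$ be its set of nodes of length $k$.

An extension $W\supseteq V$ has the *Sacks property* over $V$ if, for every $f\in\omega^\omega\cap W$, there is a sequence $\langle S_n:n<\omega\rangle\in V$ with
$$f(n)\in S_n\quad\text{and}\quad|S_n|\le2^n\qquad\text{for all }n.$$
The same then holds for functions from $\omega$ into any countable set of $V$. Taking maxima also shows that every $f\in\omega^\omega\cap W$ is bounded everywhere by a function in $V$.

Now let $V\models\mathrm{CH}$, and let $G$ be generic for the countable support iteration of Sacks forcing of length $\omega_2$. Write $V[G_\eta]$ for the model after $\eta$ steps. We use two standard facts. See [BL] for the first, and [BJ, §6.3] or [S2, Chapter VI] for the second.

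**(S1)** Cardinals are preserved, and $2^{\aleph_0}=\aleph_2$ in $V[G]$. Every subset of $\omega_1$ in $V[G]$ belongs to $V[G_\eta]$ for some $\eta<\omega_2$.

**(S2)** Each $V[G_\eta]$ has the Sacks property over $V$.

Let $C$ be the countable set of all functions $c:\{0,1\}^k\to\omega$, for $k<\omega$. Let
$$A=C^\omega\cap V.$$
A real $r\in2^\omega$ determines an evaluation map $e_r:C\to\omega$, given by $e_r(c)=c(r{\restriction}k)$ when $c$ has domain $\{0,1\}^k$.

**Lemma 2.** *Suppose that $W$ has the Sacks property over $V$, and that $r$ is a Sacks real over $W$. Then for every $x\in\omega^\omega\cap W$ there is $a\in A$ with $x=e_r\circ a$.*

*Proof.* Work in $W$, and let $p$ be a perfect tree. By density, it suffices to find $a\in A$ and a perfect tree $q\subseteq p$ forcing $x=e_{\dot r}\circ a$.

For each $k$, choose $g(k)>k$ so that every node in $p(k)$ has at least $2^{k+1}$ extensions in $p(g(k))$. Any larger value also works, so we may take $g\in V$. Put $k_0=0$ and $k_{n+1}=g(k_n)$. This sequence lies in $V$. Since $k_n\ge n$, every node in $p(k_n)$ has at least $2^{n+1}$ extensions in $p(k_{n+1})$.

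By the Sacks property, there is $\langle S_n:n<\omega\rangle\in V$ with
$$\big(p(k_{n+1}),\,x(n)\big)\in S_n\quad\text{and}\quad|S_n|\le2^n.$$
We may assume that every member of $S_n$ is a pair $(T,m)$ with $T\subseteq\{0,1\}^{k_{n+1}}$ and $m<\omega$.

In $V$, define a labelling $c_n:\{0,1\}^{k_{n+1}}\to\omega$ separately above each $s\in\{0,1\}^{k_n}$, as follows. Go through the pairs $(T,m)\in S_n$ in turn. If $T$ contains at least two extensions of $s$ that are still unlabelled, give exactly two of them the label $m$. At the end, give the remaining nodes the label $0$. The whole construction takes place in $V$, so $a=\langle c_n:n<\omega\rangle$ belongs to $A$.

When the pair $(p(k_{n+1}),x(n))$ is reached, at most $2(2^n-1)=2^{n+1}-2$ extensions of $s$ have been labelled. Therefore
$$\text{every }s\in p(k_n)\text{ has two extensions }t\in p(k_{n+1})\text{ with }c_n(t)=x(n). \tag{2}$$

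Back in $W$, start at the root of $p$ and repeatedly choose two extensions of each chosen node, as in (2). The initial segments of the chosen nodes form a perfect tree $q\subseteq p$. For every $n$, the function $c_n$ has constant value $x(n)$ on $q(k_{n+1})$. So $q$ forces $e_{\dot r}(c_n)=x(n)$ for all $n$. ∎

**Proof of (B).** In $V$, fix an injection $i_\beta:\beta\to\omega$ for each $\beta<\omega_1$. Define $U:[\omega_1\times A]^2\to C$ by
$$U\big((\alpha,a),(\beta,b)\big)=b\big(i_\beta(\alpha)\big)\qquad\text{for }\alpha<\beta,$$
and give pairs with equal first coordinates any fixed value in $C$.

By CH in $V$, the set $\omega_1\times A$ has size $\aleph_1$. After identifying it with $\omega_1$, and $C$ with $\omega$, it remains to show that $U$ is weakly universal in $V[G]$.

Let $F:[\omega_1]^2\to\omega$ be in $V[G]$. By (S1), $F\in W=V[G_\eta]$ for some $\eta<\omega_2$. Let $r$ be the next real of the iteration, which is a Sacks real over $W$.

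For each $\beta<\omega_1$, define $x_\beta\in\omega^\omega\cap W$ by
$$x_\beta\big(i_\beta(\alpha)\big)=F(\alpha,\beta)\qquad(\alpha<\beta),$$
with value $0$ outside the range of $i_\beta$. By (S2) and Lemma 2, we can choose $a_\beta\in A$ with $x_\beta=e_r\circ a_\beta$. The map $h(\beta)=(\beta,a_\beta)$ is injective, and for $\alpha<\beta$,
$$e_r\Big(U\big(h(\alpha),h(\beta)\big)\Big)=e_r\Big(a_\beta\big(i_\beta(\alpha)\big)\Big)=x_\beta\big(i_\beta(\alpha)\big)=F(\alpha,\beta).$$
Thus $h$ and $e_r$ satisfy (1). ∎

Guzmán's corollary now follows exactly as in [G].

**Corollary.** *The existence of a weakly universal function is consistent with $\clubsuit+\neg\mathrm{CH}$.*

*Proof.* Take the iterated Sacks model over $L$. It satisfies $\neg\mathrm{CH}$ by (S1), and it has a weakly universal function by (B). Mildenberger [Mi] proved that $\clubsuit$ holds in this model. ∎
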